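# Rigorous Scaling of the Vorticity Current in the Generalized Swift-Hohenberg Model of Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xi and Gunton predicted that the time-averaged vorticity current of spatiotemporal chaos between rigid plates behaves as $\Omega\sim\epsilon^\lambda$ with $\lambda\ge3$, where $\epsilon$ is the control parameter. Their argument uses a random phase approximation and a scaling ansatz. We prove the inequality, with neither assumption, for every spatially periodic solution of the generalized Swift-Hohenberg model with slaved mean flow. Near onset, $\Omega\le C\epsilon^2J|\ln\epsilon|^{36}$, where $J\le\epsilon$ is the convective current and $C$ is independent of the system size and the initial state. Exact solutions show that the exponent 3 is optimal. For free plates we construct solutions with $\lambda=5/2$. The main step is a proof that a slowly evolving pattern cannot concentrate its energy in narrow beams of rolls.

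## I. INTRODUCTION

A fluid layer heated from below starts to convect when the reduced Rayleigh number $\epsilon$ becomes positive. In a wide layer a whole ring of wave vectors is then unstable, and the pattern is often disordered [1]. Distorted rolls generate vertical vorticity, and the associated mean flow advects the rolls [2]. This feedback underlies spiral-defect chaos (SDC) between rigid plates [3] and phase turbulence between free plates. The generalized Swift-Hohenberg (GSH) model [2,4] describes it by an order parameter $\psi$, a mean flow $\mathbf U$ and its vorticity $\omega$.

Li, Xi and Gunton [5] characterized these states by the convective current $J=\langle\psi^2\rangle\sim\epsilon^\mu$, the correlation length $\xi_2\sim\epsilon^{-\nu}$ and the vorticity current $\Omega=\langle\omega^2\rangle\sim\epsilon^\lambda$. Brackets denote space-time averages. They factorized four-point correlations by a random phase approximation (RPA) and postulated a scaling form for the structure factor. This gave $\mu=1$, $\nu\ge1/2$ and
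$$\lambda=2\mu+2\nu\ge3\quad\text{(rigid)},\qquad \lambda=2\mu+\nu\ge5/2\quad\text{(free)}.\tag{1}$$

Later studies of these exponents [6] and of the mean flow in SDC [7] are numerical, phenomenological or asymptotic. The closest rigorous work that we know concerns the equation without mean flow. Weighted energy estimates control it on unbounded domains [8], and its attractor in the plane is trivial at $\epsilon=0$ [9]. We know of no proof of either inequality in (1).

The rigid case would follow at once from the energy balance if $|\nabla\psi|$ were everywhere $O(\epsilon^{1/2})$. However, rolls can focus, and asymptotic analysis gives a much larger amplitude at a focus [10]. Since $\Omega$ is quartic in $\psi$, rare foci and caustics might dominate it. The RPA excludes this by assumption.

In this paper we exclude it by using the equation of motion.

**Theorem.** *Consider the GSH equations (4) and (5) below with rigid plates, $c>0$. There are $\epsilon_0>0$ and $C$, depending only on $g,\sigma,c$, such that for $0<\epsilon\le\epsilon_0$ every smooth solution, with any period lattice, satisfies*
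$$\Omega+\langle|\mathbf U|^2\rangle\le C\epsilon^2J\,|\ln\epsilon|^{36}\le C\epsilon^3|\ln\epsilon|^{36},\tag{2}$$
$$\langle(\partial_t\psi)^2\rangle\le C\epsilon^{5/2}J\,|\ln\epsilon|^{36}.\tag{3}$$
*For each such $\epsilon$ there is a steady periodic solution with $\Omega\ge\epsilon^3/C$.*

Thus $\lambda\ge\mu+2\ge3$ for any family of states with power-law behavior, however fast the system grows as $\epsilon\to0$.

We borrow weighted energies with an adjustable length scale [8,9,11], the Tomas-Stein inequality [12], and the bilinear and angular decomposition methods of Fourier restriction theory [13]. The new ingredient is the beam estimate (30), which takes the place of the RPA.

Section II introduces the model and its balance laws. Section III constructs the solutions that attain the exponents. Section IV localizes the energy bounds to the length $\epsilon^{-1/2}$. Section V proves the beam estimate, and Sec. VI deduces (2) and (3). Section VII discusses what remains open.

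## II. BASIC FORMULAS

We use the rescaled GSH equations of Ref. [5]. The mean flow is slaved, as in the theory of that paper, and the cubic coupling is constant, as in its simulations of SDC:
$$\partial_t\psi+g\,\mathbf U\cdot\nabla\psi=G\equiv\epsilon\psi-L^2\psi-\psi^3,\qquad L=1+\nabla^2,\tag{4}$$
$$\sigma(c^2-\nabla^2)\nabla^2\zeta=\mathbf e_z\cdot[\nabla(\nabla^2\psi)\times\nabla\psi].\tag{5}$$
Here $\mathbf U=\nabla\zeta\times\mathbf e_z$, $\omega=-\nabla^2\zeta$ and $g,\sigma>0$. Rigid plates have $c>0$ and free plates have $c=0$. The fields are smooth and periodic in $\mathbf r=(x,y)$. Time averages are taken along any sequence of intervals $[0,T_n]$, $T_n\to\infty$, for which they converge. Our bounds therefore also hold for upper limits.

We write
$$\delta=\epsilon^{1/2},\qquad\Lambda=\ln(1/\delta),\qquad f=L\psi.$$
Throughout, $\epsilon$ is small. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $g,\sigma,c$. We use $\|\cdot\|_p$ for the $L^p$ norm on the plane and omit $p=2$.

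Let $\mathbb P$ be the projection onto divergence-free fields. Equation (5) is equivalent to
$$\sigma(c^2-\nabla^2)\mathbf U=-\mathbb P(f\nabla\psi)=-\mathbb P\,\nabla\cdot(\nabla\psi\otimes\nabla\psi).\tag{6}$$

Multiplying (4) by $\psi$ gives the balance law from which Ref. [5] starts,
$$\langle f^2\rangle+\langle\psi^4\rangle=\epsilon J.\tag{7}$$
For $J>0$, the quantity $\xi_2^{-2}$ is the variance of $|\mathbf k|$ in the normalized power spectrum. Since $(|\mathbf k|-1)^2\le(1-k^2)^2$ and $\langle\psi^4\rangle\ge J^2$,
$$J+\xi_2^{-2}\le\epsilon.\tag{8}$$
So $\mu\ge1$ and $\nu\ge1/2$ are elementary. Multiplying (4) by $-\nabla^2\psi$ and using (6) gives $g\sigma\Omega\le\epsilon\langle|\nabla\psi|^2\rangle\le2\epsilon J$. This yields only $\lambda\ge2$.

We need two further relations. For $c>0$, Parseval's identity and (6) give
$$V\equiv\Omega+\langle|\mathbf U|^2\rangle\lesssim\langle f^2|\nabla\psi|^2\rangle.\tag{9}$$
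Next, the spatial mean of $f^2/2+\psi^4/4-\epsilon\psi^2/2$ is bounded below, and its time derivative is the mean of $-G\,\partial_t\psi$. Since $G-\partial_t\psi=g\mathbf U\cdot\nabla\psi$,
$$\langle G^2\rangle+\langle(\partial_t\psi)^2\rangle\le g^2\langle(\mathbf U\cdot\nabla\psi)^2\rangle.\tag{10}$$

## III. A SIMPLE TWO-MODE STATE

Vorticity requires modes that differ in both length and direction [5]. We therefore take $\mathbf k_1,\mathbf k_2$ with
$$k_1^2=1-b_1\delta,\qquad k_2^2=1+b_2\delta,\qquad b_j\in[\tfrac12,2].$$
The angle between them is $\alpha=\pi/2$ if $c>0$, and $\alpha=10\delta^{1/2}$ if $c=0$. We seek a steady solution with real, even Fourier coefficients on the points $\mathbf k=n_1\mathbf k_1+n_2\mathbf k_2$ with $n_1+n_2$ odd. The equations preserve this class. We use the norm
$$|\psi|_*=\sum_{\mathbf k}\left(1+|1-k^2|/\delta\right)|\hat\psi_{\mathbf k}|.$$

All these points except $\pm\mathbf k_1,\pm\mathbf k_2$ satisfy $k^2-1\ge2\delta$. Indeed, $|\mathbf k|\ge2$ when $|n_1+n_2|\ge3$, while for $\mathbf k=(1-n)\mathbf k_1+n\mathbf k_2$,
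$$k^2-1=[(n-1)b_1+nb_2]\delta+n(n-1)|\mathbf k_1-\mathbf k_2|^2.$$
On these other modes, $(\epsilon-L^2)^{-1}$ therefore maps summable coefficients into $|\cdot|_*$ with norm at most $\delta^{-2}$.

Equation (5) reads
$$\hat\omega_{\mathbf q}=\sum_{\mathbf k+\mathbf k'=\mathbf q}\frac{(k'^2-k^2)\,\mathbf e_z\cdot\mathbf k\times\mathbf k'}{2\sigma(q^2+c^2)}\,\hat\psi_{\mathbf k}\hat\psi_{\mathbf k'}.\tag{11}$$
Here $|\mathbf k\times\mathbf k'|\le q\min(k,k')$, and every nonzero $\mathbf q$ has $q\gtrsim\alpha$. Hence $\sum|\hat{\mathbf U}_{\mathbf q}|\lesssim\delta\alpha^{-2}|\psi|_*^2\lesssim|\psi|_*^2$. The nonlinearity $\psi^3+g\mathbf U\cdot\nabla\psi$ is thus a bounded trilinear map from $|\cdot|_*$ to summable coefficients, uniformly in $\delta$.

Put $\psi=a\delta(\cos\mathbf k_1\cdot\mathbf r+\cos\mathbf k_2\cdot\mathbf r)+\tilde\psi$, where $a$ is a small constant and $\tilde\psi$ contains the other modes. The contraction principle solves the equations for those modes. The solution is continuous in $(b_1,b_2)$ and obeys $|\tilde\psi|_*\lesssim a^3\delta$. The two remaining equations have the form $b_j=[1+O(a^2)]^{1/2}$ with continuous right-hand sides, and Brouwer's theorem solves them.

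At $\mathbf q=\mathbf k_1-\mathbf k_2$, the principal modes contribute a term of size $a^2\delta^3\alpha/(\alpha^2+c^2)$ to (11). The other terms are smaller by a factor $O(a^2)$. The whole sum $\sum|\hat\omega_{\mathbf q}|$ has the same order. The spectrum has two main peaks whose radii differ by an amount of order $\delta$. Consequently
$$J\asymp\epsilon,\qquad\xi_2\asymp\epsilon^{-1/2},\qquad\Omega\asymp\begin{cases}\epsilon^3,&c>0,\\ \epsilon^{5/2},&c=0.\end{cases}\tag{12}$$
This proves the last statement of the theorem and realizes both relations in (1). From now on $c>0$.

## IV. LOCAL BOUNDS

For a length $\ell\ge1/\delta$ and a center $\mathbf r_0$, let $\rho=(1+|\mathbf r-\mathbf r_0|^2/\ell^2)^{-3/2}$. Integrating over the plane, define
$$E=\int\rho\psi^2,\qquad D=\int\rho(f^2+\psi^4)+\ell^{-2}E.\tag{13}$$
We show that every solution satisfies, for all sufficiently late times and all centers,
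$$E\lesssim1,\qquad D\lesssim\delta^2\qquad(\ell=1/\delta).\tag{14}$$

We have $|\nabla^n\rho|\lesssim\ell^{-n}\rho$. The Schwarz inequality and integration by parts give
$$E\lesssim\ell D^{1/2},\qquad\int\rho|\nabla\psi|^2\lesssim E+(ED)^{1/2}\lesssim\ell(ED)^{1/2}.\tag{15}$$
Tile the plane by squares $Q_i$ of side $\ell$. Let $\rho_i$ be the value of $\rho$ at the center of $Q_i$, and let $D_i$ be the quantity (13) centered there. Since $\rho*\rho\lesssim\ell^2\rho$, we have $\sum_i\rho_iD_i\lesssim D$.

### A. Mean flow

For $u\in H^2(\mathbb R^2)$, let $\mathbf U[u]$ be the flow defined by (6). Then
$$\|\nabla u\|_4\lesssim\|u\|_4+\|Lu\|,\qquad\|\mathbf U[u]\|_4\lesssim\|Lu\|\,\|u\|_4.\tag{16}$$
To see this, split $u=u_<+u_>$ by a smooth Fourier cutoff equal to one on $|\mathbf k|\le2$. We have $\|\nabla u_<\|_4\lesssim\|u\|_4$ and $\|u_>\|_{H^2}\lesssim\|Lu\|$, which gives the first bound. The Gagliardo-Nirenberg inequality gives $\|\nabla u_>\|_{8/3}^2\lesssim\|u\|_4\|Lu\|$. Therefore both
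$$(Lu_<)\nabla u_<\quad\text{and}\quad\nabla u\otimes\nabla u-\nabla u_<\otimes\nabla u_<$$
have $L^{4/3}$ norm $\lesssim\|Lu\|\|u\|_4$. Insert them in the first and second forms of (6), respectively. The boundedness of $\mathbb P$ on $L^{4/3}$ and the embedding $W^{1,4/3}\subset L^4$ give the second bound.

Now let $Q$ be the square of side $\ell$ centered at $\mathbf r_0$. Let $u$ be $\psi$ times a smooth cutoff equal to one on $2Q$ and supported in $3Q$. By (15), $\|Lu\|\lesssim D^{1/2}$.

The kernel taking $\nabla\psi\otimes\nabla\psi$ to $\mathbf U$ consists of third derivatives of $\ln r+K_0(cr)$, where $K_0$ is the modified Bessel function. It is integrable and decays as $r^{-3}$. By (15), $|\mathbf U-\mathbf U[u]|\lesssim\ell^{-2}(ED)^{1/2}$ on $Q$. Thus
$$\|\mathbf U\|_{L^4(Q)}\lesssim D^{1/2}\left(\|u\|_4+\ell^{-3/2}E^{1/2}\right)\lesssim D^{3/4}.\tag{17}$$
If $E\lesssim1\le D$, interpolation between $L^2$ and $H^2$ gives $\|u\|_4\lesssim D^{1/8}$ and $\|\nabla u\|_4\lesssim D^{3/8}$. So whenever $E\lesssim1$,
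$$\|\mathbf U\|_{L^4(Q)}\lesssim\min(D^{3/4},D^{5/8}),\qquad\|\psi\|_{W^{1,4}(Q)}\lesssim\max(D^{1/4},D^{3/8}).\tag{18}$$

### B. Convective current

Equation (4) gives
$$\tfrac12\dot E+\int\rho(f^2+\psi^4)=\epsilon E-\int f\,[L,\rho]\psi+\frac g2\int\psi^2\,\mathbf U\cdot\nabla\rho.$$
By (15), the commutator term is at most $D/4+C\ell^{-2}E$. Put $e_\ell=\ell^{-2}\sup_{\mathbf r_0}E$. Hölder's inequality on each $Q_i$ and (17) bound the last term by $Ce_\ell^{1/2}D$. There is hence a constant $e_*>0$ such that
$$\dot E+D\le C\epsilon E\qquad\text{while }e_\ell\le e_*.\tag{19}$$
Now $D\gtrsim E^2/\ell^2$. By comparison with a logistic equation, if $e_\ell<e_*$ at one time, then this persists and $\limsup_{t\to\infty}e_\ell\le C_1\epsilon$. The constant $C_1$ is independent of $\ell$.

The spatial mean $M$ of $\psi^2$ obeys $\dot M\le2\epsilon M-2M^2$. So $e_\ell<e_*$ eventually holds if $\ell=2^n/\delta$ exceeds the diameter of a period cell. Since $e_{\ell/2}\le4e_\ell$ and $4C_1\epsilon<e_*$, we can halve $\ell$ repeatedly until $\ell=1/\delta$. We keep this value from now on. At late times we have $E\lesssim1$, and (19) gives $\int_{t-1/\epsilon}^tD\,dt'\lesssim1$.

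### C. Dissipation

It remains to exclude short bursts of $D$. Let $H=D+\epsilon$ and $I(T)=\int_{t-T}^tH\,dt'$. In this paragraph a subscript 0 denotes the time $t-T$. By (19) and the convexity of $E$,
$$I(T)\le C\epsilon T-2\int_{t-T}^tdt'\int\rho\,\psi_0\,\partial_t\psi.$$
Insert (4). Move one factor $L$, and the gradient in the advection term, onto $\rho\psi_0$. Using (15) and (18), the inner integral is bounded by a constant times
$$H^{1/2}H_0^{1/2}+H^{3/4}H_0^{1/4}+H^{5/8}H_0^{3/8}.$$
Young's inequality now gives $I(T)\le C_2TH_0=C_2T\,I'(T)$. Integrating this from $T$ to $1/\epsilon$, we find
$$I(T)\lesssim(\epsilon T)^{1/C_2},\qquad T\le1/\epsilon.\tag{20}$$

Next let $F=\epsilon+\int\rho(f^2/2+\psi^4/4)$, so that $F\asymp H$, and let $Z=Lf+\psi^3$. Then
$$\dot F=\int(\rho Z+[L,\rho]f)\,\partial_t\psi\le-\tfrac12\int\rho Z^2+C\epsilon\int\rho|\nabla f|^2+C\epsilon H+C\int\rho(\mathbf U\cdot\nabla\psi)^2.$$
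Integration by parts gives $\int\rho f\psi^3\le\int(\rho+\frac14\nabla^2\rho)\psi^4$, and hence $\int\rho|\nabla f|^2\le\int\rho Z^2+CD$. By (18), the last term in the bound for $\dot F$ is $\lesssim\sum\rho_iD_i^2$. With $H^*=\sup_{\mathbf r_0}H$, we obtain
$$\dot F\le CH^*H.\tag{21}$$
Integrate (21) up to time $t$ and average over starting times in $[t-T,t]$:
$$H(t)\le CI(T)\Big[T^{-1}+\sup_{[t-T,t]}H^*\Big].$$
By (20), choosing $\epsilon T$ to be a small constant gives $H^*(t)\le C\epsilon+\frac12\sup_{[t-T,t]}H^*$. It follows that $H^*$ is bounded and that $\limsup H^*\le2C\epsilon$. This proves (14).

## V. A SUBSTITUTE FOR THE RANDOM PHASE APPROXIMATION

We now fix a time at which (14) holds.

### A. Waves near the critical ring

The *spectrum* of a function on the plane is the support of its Fourier transform. A function has *width* $s\ge\delta$ if its spectrum lies in $|1-k^2|\le s$. For $s=2\delta,4\delta,\dots$, let $P_s$ project onto $s/2<|1-k^2|\le s$, and let $P_\delta$ project onto $|1-k^2|\le\delta$. Let $\Pi_d$ project onto $|k_y|\le d$. Define
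$$\|v\|_X^2=\|v\|^2+\delta^{-2}\|Lv\|^2,\qquad\text{so that}\qquad\|P_sv\|\lesssim(\delta/s)\|v\|_X.\tag{22}$$

A function of width $s$ satisfies
$$\|v\|_\infty\lesssim s^{1/2}\|v\|,\qquad\|v\|_4\lesssim s^{3/8}\|v\|.\tag{23}$$
The first bound holds because the spectrum has area $\lesssim s$. It implies the second when $s\ge1/2$. For smaller $s$ we use the Tomas-Stein inequality [12],
$$\Big\|\int_{S^1}a(\mathbf n)e^{i\mathbf n\cdot\mathbf r}d\mathbf n\Big\|_6\lesssim\|a\|_{L^2(S^1)}.$$
Integrating over radii gives $\|v\|_6\lesssim s^{1/2}\|v\|$, and we interpolate with $L^2$.

Let $v,w$ have widths $s,s'$, and let $\mathbf k,\mathbf k'$ range over their spectra. Then
$$\|vw\|\lesssim(ss'/d)^{1/2}\|v\|\,\|w\|\tag{24}$$
in each of three cases:

(a) $d=\delta^{1/2}$, with no condition on the spectra;

(b) $|\mathbf k\times\mathbf k'|\gtrsim d$;

(c) $\big||k_y|-|k'_y|\big|\ge d$, with $d\le1$.

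Case (a) follows from (23). In case (b), the Schwarz inequality reduces the claim to bounding by $Css'/d$ the area of the allowed $\mathbf k$ with $\mathbf k+\mathbf k'=\mathbf q$ fixed. The map $\mathbf k\mapsto(k^2,|\mathbf q-\mathbf k|^2)$ is at most two-to-one, has Jacobian $4|\mathbf k\times\mathbf k'|$, and takes values in a $2s\times2s'$ rectangle. This gives the bound. Case (c) reduces to (b) if $s,s'\le d/8$. Otherwise we apply the first bound in (23) to the factor of smaller width.

Four waves near the ring can interact only in nearly opposite pairs. If $\mathbf k_0+\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and all $|1-k_j^2|\le s$, then
$$\min_{j=1,2,3}|\mathbf k_0+\mathbf k_j|\le2s^{1/2}.\tag{25}$$
Indeed, $2(\mathbf k_0+\mathbf k_1)\cdot(\mathbf k_0+\mathbf k_2)=k_0^2+k_3^2-k_1^2-k_2^2$, and similarly for the other pairs. So the three vectors $\mathbf k_0+\mathbf k_j$ have mutual scalar products of modulus at most $2s$. Among three lines in a plane, two meet at an angle of at most $\pi/3$, and (25) follows.

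Finally, let $\delta^{1/2}\le\theta\le1$. Suppose $v$ has spectrum in $|k_y|\le2\theta$, and $|\partial_x^i\partial_y^l\chi|\le b\,\delta^i(\delta/\theta)^l$ for $i+l\le2$. The formula $[L,\chi]=2\nabla\chi\cdot\nabla+\nabla^2\chi$ gives
$$\|[L,\chi]v\|\lesssim b\,\delta\,(\|v\|+\|Lv\|),\qquad\|\chi v\|_X\lesssim b\|v\|_X.\tag{26}$$

### B. Four-wave coupling across a cut

Let $\kappa>0$ and $\beta\ge\delta^{1/2}$. Suppose $h$ has spectrum in $|k_y|\le\kappa+\beta$. Suppose $B$ has spectrum in $|k_y|\ge\kappa$ and has little weight near the cut, in the sense that
$$\|\Pi_{\kappa+d}B\|_X^2\le N\min(d,1)\qquad\text{for all }d>0.\tag{27}$$
We claim that
$$\Big|\int hB^3\Big|\lesssim\Lambda^3(N\delta\beta)^{3/2}\|h\|_X.\tag{28}$$

Write $B=\sum B_d$ with $d=2\beta,4\beta,\dots$. The first piece has $|k_y|-\kappa\le2\beta$, and the later ones have $d/2<|k_y|-\kappa\le d$. We stop at the first $d\ge1$, whose piece takes all remaining frequencies. There are $O(\Lambda)$ pieces, and $\|B_d\|_X^2\le Nd$.

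Consider $\int hB_{d_1}B_{d_2}B_{d_3}$ with $d_1\le d_2\le d_3$. Apply $P_{s_0},\dots,P_{s_3}$ to the four factors. We estimate the two products $hB_{d_3}$ and $B_{d_1}B_{d_2}$ in $L^2$ by (22) and (24).

For the first product we use case (a) if $d_3=2\beta$, and otherwise case (c) with separation $d_3/4$. In either case
$$\|P_{s_0}h\;P_{s_3}B_{d_3}\|\lesssim\delta^{3/4}(N\beta)^{1/2}\|h\|_X\,\frac{\delta}{(s_0s_3)^{1/2}}.$$
For the second we use case (a) if $d_2\le2d_1$, and otherwise case (c) with separation $d_2/4$. In either case
$$\|P_{s_1}B_{d_1}\;P_{s_2}B_{d_2}\|\lesssim\delta^{3/4}Nd_1\,\frac{\delta}{(s_1s_2)^{1/2}}.$$
The integral of the four projected factors is therefore at most a constant times
$$(N\delta\beta)^{3/2}\|h\|_X\,\frac{d_1}{\beta}\prod_{j=0}^3(\delta/s_j)^{1/2}.$$
If $d_1=2\beta$, we simply sum over the $s_j$. If $d_1\ge4\beta$, then $|\mathbf k_0+\mathbf k_j|\ge d_1/4$ for $j=1,2,3$. By (25), the integral vanishes unless $\max s_j\ge d_1^2/64$. The sum over the $s_j$ then supplies a factor $\delta^{1/2}/d_1\le\beta/d_1$. Summing over the $O(\Lambda^3)$ triples proves (28).

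### C. Energy in a beam

Call the origin *quiet* if
$$\gamma\equiv\|G\|_{L^2(|\mathbf r|\le3\Lambda/\delta)}\le\delta^{9/4}.\tag{29}$$
Fix a smooth even function $0\le\eta\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. From now on $u=\eta(\delta|\mathbf r|/2)\psi$. A *filter of aperture* $\theta$ is a Fourier multiplier $m(k_x,k_y/\theta)$, where $m$ ranges over a fixed bounded subset of $C_c^\infty(\mathbb R^2)$.

**Beam estimate.** *Let the origin be quiet, choose any Cartesian axes, and let $1\ge\theta=2^{-j}\ge\theta_*\equiv\Lambda^{14}\delta^{1/2}$. If $w$ is obtained from $u$ by a filter of aperture $\theta$, then*
$$\int_S\left(|w|^2+\delta^{-2}|Lw|^2\right)\lesssim\Lambda^3\theta\tag{30}$$
*for every strip $S=\{|y-y_0|\le\theta/2\delta\}$.*

Up to logarithms, this is the energy that straight rolls would have in the strip. The bound (14) alone would allow energy of order one.

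For the proof we narrow the strip and the aperture together. First let $|y_0|\le5/\delta$. Put $\theta_j=2^{-j}$ and
$$R_j=\{|x|\le(2\Lambda-j)/\delta,\ |y-y_0|\le\theta_j/\delta\}.$$
Only $j\le\Lambda$ occurs, and these rectangles lie in the disk in (29). Let $\chi_j=\eta_j(\delta x)\,\eta(\delta(y-y_0)/\theta_j)$. Here $\eta_j$ equals one on $[-2\Lambda+j,2\Lambda-j]$ and falls to zero within unit distance, with derivatives bounded uniformly in $j$. Thus $\chi_j=1$ on $R_j$, and for $j\ge1$ it is supported in $R_{j-1}$.

Starting from $\phi_0=v_0=\chi_0\psi$, define real functions
$$v_j=\chi_j\Pi_{\kappa_j}\phi_{j-1},\qquad\phi_j=v_j+(1-\Pi_{\kappa_j})\phi_{j-1},\tag{31}$$
with cuts $\kappa_j\in[\theta_j,2\theta_j]$ to be chosen. Then $\phi_j=\psi$ on $R_j$. We prove by induction that, as long as $\theta_j\ge\theta_*$,
$$\|v_j\|^2\le\Lambda^2\theta_j,\qquad\|v_j\|_X^2\le\Lambda^3\theta_j.\tag{32}$$
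For $j=0$ this follows from (14), which gives $\|v_0\|_X^2\lesssim\Lambda$.

Unfolding (31) gives $\phi_j=v_j+\sum_{i<j}(1-\Pi_{\kappa_{i+1}})v_i$. If (32) holds up to $j$, summing a geometric series gives, for $d\ge\theta_j$,
$$\|\Pi_d\phi_j\|^2\lesssim\Lambda^2\min(d,1),\qquad\|\Pi_d\phi_j\|_X^2\lesssim\Lambda^3\min(d,1).\tag{33}$$
The constants do not depend on $j$.

Assume (32) up to $j-1$, and write $\theta=\theta_j$, $\chi=\chi_j$. The function $d\mapsto\|\Pi_d\phi_{j-1}\|_X^2$ is the distribution function of a measure with mass $\lesssim\Lambda^3\theta$ on $[0,3\theta]$. By the weak-type Hardy-Littlewood maximal inequality, there is a $\kappa=\kappa_j\in[\theta,2\theta]$ such that $[\kappa,\kappa+d]$ has mass $\lesssim\Lambda^3d$ for all $d\le\theta$. Set
$$A=\Pi_\kappa\phi_{j-1},\qquad B=\phi_{j-1}-A.$$
By this choice and (33), $B$ satisfies (27) with $N=C\Lambda^3$.

Multiply the identity $L^2\psi+\psi^3=\epsilon\psi-G$ by $h=\chi^2A$ and integrate. On the support of $h$ we have $\psi=A+B$. Moreover,
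$$A(A+B)^3=\tfrac14A^4+3A^2\left(B+\tfrac12A\right)^2+AB^3.$$
Dropping the middle term and commuting $L$ with $\chi$, we obtain
$$\begin{aligned}\|L(\chi A)\|^2+\tfrac14\int\chi^2A^4\le{}&\|[L,\chi]A\|^2-2\int|\nabla\chi|^2A\,LA+\epsilon\|A\|^2+\gamma\|A\|\\&+\Big|\int\left(LB\,Lh-\epsilon Bh+B^3h\right)\Big|.\end{aligned}\tag{34}$$
The first four terms on the right are $\lesssim\Lambda^2\delta^2\theta$, by (26), (29), (33) and $\theta\ge\theta_*$.

For the last term, expand $\eta^2$ in a Fourier integral. This writes $h$ as a superposition, with a rapidly decreasing weight in $p$, of the functions
$$h_p=\eta_j^2(\delta x)\,e^{ip\delta y/\theta}A.$$
Each has spectrum in $|k_y|\le\kappa+\beta$, with $\beta=(1+|p|)\delta^{1/2}$. By (26), $\|h_p\|_X\lesssim(1+|p|)^2(N\theta)^{1/2}$. The terms linear in $B$ are at most $\delta^2(N\beta)^{1/2}\|h_p\|_X$ by (27), and the cubic term is bounded by (28). After integration over $p$, the last term of (34) is
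$$\lesssim\Lambda^3N^2\delta^{9/4}\theta^{1/2}\lesssim\Lambda^9\delta^{9/4}\theta^{1/2}\le\Lambda^2\delta^2\theta.$$
The last inequality is exactly the condition $\theta\ge\theta_*$.

Since $v_j=\chi A$, we have shown that $\|Lv_j\|^2+\int\chi^2A^4\lesssim\Lambda^2\delta^2\theta$. Also $\int\chi^2\lesssim\Lambda\theta\delta^{-2}$. The Schwarz inequality gives $\|v_j\|^2\lesssim\Lambda^{3/2}\theta$, and hence $\|v_j\|_X^2\lesssim\Lambda^2\theta$. These bounds imply (32) because $\Lambda$ is large. The induction is complete.

To deduce (30), let $\phi=\eta(\delta|\mathbf r|/2)\phi_j$. It equals $u$ for $|y-y_0|\le\theta/\delta$. The radial cutoff is a rapidly convergent superposition of factors $e^{i\delta\mathbf p\cdot\mathbf r}$. Each shifts $k_y$ by at most $\delta|\mathbf p|$ and has norm $\lesssim(1+|\mathbf p|)^2$ on $X$. So $\phi$ also obeys the second bound in (33). If $|y_0|>5/\delta$, then $\phi=0$ has both properties.

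Let $\mathcal M$ be convolution in $y$ with $\theta\varphi(\theta y)$. Choose $\varphi$ smooth, supported in $[-1,1]$, and with $\hat\varphi(k_y/\theta)\ge1/2$ on the support of the filter. By (33) and the decay of $\hat\varphi$, we have $\|\mathcal M\phi\|_X^2\lesssim\Lambda^3\theta$. Since $1/\theta<\theta/2\delta$, we have $\mathcal Mu=\mathcal M\phi$ on $S$. Thus $\mathcal Mu$ satisfies (30) on every strip. Finally, $w$ is the convolution of $\mathcal Mu$ with the kernel of $m/\hat\varphi$, whose $L^1$ norm is bounded independently of $\theta$. Minkowski's inequality proves (30).

## VI. SCALING RELATIONS

### A. Products with the order parameter

Let $K_s$ be the least constant such that $\|vu\|+\|v\nabla u\|\le K_s\|v\|$ for all $v$ of width $s$. By (14) and (16), $\|u\|_4+\|\nabla u\|_4\lesssim\delta^{1/2}$. Hence (23) always gives
$$K_s\lesssim\delta^{1/2}s^{3/8}.\tag{35}$$
If the origin is quiet, we claim the better bound
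$$K_s\lesssim\Lambda^{17/2}(\delta s)^{1/2}.\tag{36}$$

By (35) we may assume $s\le1/4$. Let $z$ be $u$ or a first derivative of $u$. Let $b(|\mathbf k|)$ be a smooth cutoff equal to one for $|1-k^2|\le1/4$ and zero for $|1-k^2|\ge1/2$. Since $\|(1-b)z\|\lesssim\|Lu\|\lesssim\delta$, the part $(1-b)z$ is handled by (23).

Divide the spectrum of $v$ into eight sectors. It suffices to treat one arc $\tau_0$ of directions, of length $\pi/4$. Bisect it repeatedly, so that generation $j$ consists of arcs $\tau$ of length $\pi\theta/4$ with $\theta=2^{-j}$. Stop when $\theta_*\le\theta<2\theta_*$. Let $v_\tau$ be the part of $v$ with directions in $\tau$.

Choose a smooth even $\Theta$, equal to one on $[-\frac32,\frac32]$ and supported in $[-\frac52,\frac52]$, with $\Theta(p)+\Theta(4-p)=1$ for $0\le p\le4$. Let $m_\tau=b\,\Theta(\alpha/|\tau|)$, where $\alpha$ is the polar angle of $\mathbf k$ measured from the center of $\tau$. As $z$ is real, $bz=2\,\mathrm{Re}\,(m_{\tau_0}z)$. With $\tau^+$ the parent of $\tau$, telescoping gives
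$$v\,(m_{\tau_0}z)=\sum_{\tau\ne\tau_0}v_\tau\,[(m_{\tau^+}-m_\tau)z]+\sum_{\tau\ \text{last}}v_\tau\,[m_\tau z].\tag{37}$$
In each product, the two wave vectors make an angle of at most $3\pi/4$, so the direction of their sum lies between their directions. Within one generation the spectra of the products therefore have bounded overlap, and their squared norms add up to a constant factor.

Consider one product $v_\tau w$, and take the $x$ axis through the center of $\tau$. Then $w$, $\partial_xw$ and $\theta^{-1}\partial_yw$ all come from $u$ by filters of aperture $\theta$. Choose a Schwartz function $\Phi$ with spectrum in $[-1,1]$ and $|\Phi|\ge1$ on $[0,1]$. Put $\Phi_n=\Phi(\delta y/\theta-n)$. Then
$$\|v_\tau w\|^2\le\sum_n\|(\Phi_nv_\tau)(\Phi_nw)\|^2,\qquad\sum_n\|\Phi_nv_\tau\|^2\lesssim\|v_\tau\|^2,$$
and (30) gives $\|\Phi_nw\|_X^2\lesssim\Lambda^3\theta$. Multiplication by $\Phi_n$ shifts $k_y$ by at most $\delta/\theta\ll\theta$, so $\Phi_nv_\tau$ has width $\lesssim s$.

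In the first sum of (37) the two spectra satisfy $|\mathbf k\times\mathbf k'|\gtrsim\theta$, even after these shifts. There we use case (b) of (24) with $d=\theta$. In the second sum we use case (a), with $d=\delta^{1/2}$. Summing over the pieces $P_{s'}(\Phi_nw)$ and then over $n$ gives
$$\|v_\tau w\|\lesssim(\delta s)^{1/2}(\Lambda^3\theta/d)^{1/2}\|v_\tau\|.$$
The $O(\Lambda)$ generations in the first sum contribute a factor $\Lambda^{5/2}$. The second sum contributes $\Lambda^{17/2}$. This proves (36).

### B. Vorticity current

Let $\chi=\eta(\delta|\mathbf r|)$, let $Q$ be the square of side $1/\delta$ about the origin, and center $D$ there. On the support of $\chi$ we have $Lf=\epsilon u-u^3-G$. For $v=P_sv$ it follows that
$$\int\chi f\,Lv=\int\chi v\,(\epsilon u-u^3-G)-\int f\,[L,\chi]v.$$
The cubic term is at most $\|u\|_4^2\|vu\|\lesssim D^{1/2}K_s\|v\|$. Also $\|[L,\chi]v\|\lesssim\delta(1+s^{1/2})\|v\|$. By duality,
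$$\|P_s(\chi f)\|\lesssim\min\left\{D^{1/2},\ \frac{(K_s+\delta+\delta s^{1/2})D^{1/2}+\gamma}{s}\right\}.\tag{38}$$
For $s=\delta$ the second bound follows from the first. We insert (38) into
$$\|f\nabla\psi\|_{L^2(Q)}\le\sum_sK_s\|P_s(\chi f)\|.$$

Suppose first that the origin is quiet. We use (36) for $s\le1$ and (35) for $s>1$. The sum is then $\lesssim\Lambda^{18}\delta D^{1/2}+\Lambda^9\gamma$.

Suppose next that the origin is not quiet. We use (35) and $D\lesssim\delta^2$, taking the first bound in (38) for $s\le\delta^{4/5}$ and the second for larger $s$. The sum is then $\lesssim\delta^{9/5}+\gamma$. Since $\gamma>\delta^{9/4}$, this is $\lesssim\delta^{-9/20}\gamma$.

In both cases,
$$\int_Qf^2|\nabla\psi|^2\lesssim\Lambda^{36}\epsilon D+\delta^{-9/10}\gamma^2.\tag{39}$$
This holds at all late times and for every choice of origin. We average over both. By (7), $D$ averages to a constant times $\delta^{-2}\epsilon J$. The disk in (29) has area $9\pi\Lambda^2\delta^{-2}$. Thus (9) gives
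$$V\lesssim\Lambda^{36}\epsilon^2J+\Lambda^2\delta^{-9/10}\langle G^2\rangle.\tag{40}$$

It remains to bound $\langle G^2\rangle$. On every unit square, (14) and (18) give $\|\nabla\psi\|_{L^4}^2\lesssim\delta$, and Sobolev's inequality gives $\|\mathbf U\|_{L^4}\lesssim\|\mathbf U\|_{H^1}$. Since $\langle|\nabla\mathbf U|^2\rangle=\Omega$, Eq. (10) becomes
$$\langle G^2\rangle+\langle(\partial_t\psi)^2\rangle\lesssim\delta V.\tag{41}$$
The last term of (40) is therefore $\lesssim\Lambda^2\delta^{1/10}V$. The quantity $V$ is finite, by (6) and the uniform local $L^4$ bound on $\nabla\psi$. For small $\epsilon$ this term can be absorbed on the left. Together with (8) this proves (2), and (41) then gives (3). The theorem is proved.

## VII. DISCUSSION

Let $\Omega_{\max}(\epsilon)$ be the supremum of the vorticity current over all period lattices and all solutions. For rigid plates we have shown that
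$$\lim_{\epsilon\to0}\frac{\ln\Omega_{\max}(\epsilon)}{\ln\epsilon}=3.$$
The inequality $\lambda\ge3$ of Ref. [5] thus requires neither random phases, nor isotropy, nor a scaling form for the structure factor. Where the pattern evolves slowly, the cubic term prevents narrow beams from carrying excess energy. The other regions are rare, because only the weak mean flow can sustain them.

Equation (3) has a further consequence. The time $[J/\langle(\partial_t\psi)^2\rangle]^{1/2}$ over which the pattern changes is at least of order $\epsilon^{-5/4}|\ln\epsilon|^{-18}$. In this mean-square sense, persistent dynamics near onset is slower than the linear growth rate $\epsilon$, in systems of any size.

The result has several limits. It concerns the model (4) and (5), not the Boussinesq equations. The threshold $\epsilon_0$ is small and has not been evaluated, so the theorem does not decide whether SDC exists arbitrarily close to onset, and it does not test fits made at finite $\epsilon$. The power of the logarithm has not been optimized. The equality $\lambda=2\mu+2\nu$ holds for the states of Sec. III, whose stability we have not examined. It cannot hold for all states, since straight rolls have $\Omega=0$.

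For free plates we have proved only $\epsilon^{5/2}\lesssim\Omega_{\max}\lesssim\epsilon^2$. This shows that the two boundary conditions have different optimal exponents. Whether $\lambda\ge5/2$ holds for every solution between free plates remains open.
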